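\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\trunc}[1]{\lfloor #1\rfloor}
\newcommand{\calU}{\mathcal U}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\hB}{\widehat B}
\newcommand{\hI}{\widehat I}
\newcommand{\hQ}{\widehat Q}

\begin{document}
\title[Monitoring a unit root]{Monitoring a unit root with arbitrary bandwidth, start, and time horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kernel-weighted variance-ratio chart checks sequentially whether a time series behaves as a random walk. Its known limit theory requires the bandwidth, the start of monitoring and the time horizon to be of the same order. We remove this restriction. For small bandwidths the false alarms are governed by the zeros of integrated Brownian motion. For an early start there is a phase transition between early and late alarms. For long or infinite horizons we obtain a closed formula for the false alarm probability, a Darling--Erd\H{o}s theorem and an integral test. The first result needs only the functional central limit theorem. The others hold under a Brownian approximation with error $O(n^{1/2}(\log n)^{-\beta})$, $\beta>3/2$, and we show that the formula and the integral test fail for $\beta=3/2$.
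\end{abstract}
\maketitle

\section*{Introduction}

Whether a series is stationary or has a unit root often has to be decided while the data are still arriving. Steland (2007a) proposed a control chart for this problem, based on a kernel-weighted version $U_n$ of the variance ratio of Kwiatkowski et al.\ (1992) and Breitung (2002). The chart has a bandwidth $h$, starts at time $k$, ends at time $N$, and signals when $U_n$ falls below a control limit $c$. His main result (Theorem 2.1 and its corollary) gives the limit laws of the statistic and of the stopping time for $I(1)$ series, provided that
\[
 k/N\to\kappa\in(0,1),\qquad N/h\to\zeta\in[1,\infty).
\]
This excludes charts with a short memory, charts with a short warm-up, and charts which run indefinitely.

These cases need more than a passage to the limit in his formula. If $h/N\to0$, for instance, the statistic converges to a process which hits zero with positive probability. No fixed control limit then attains a small significance level. The alarms occur when the partial sums of the series change sign, and what matters is the speed of the crossing.

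In this article we find the limit law of the stopping time for all rates at which $h$ and $k$ tend to infinity. Theorem~\ref{ThBand} covers $0\le\zeta\le\infty$ with no further condition on the series. Theorem~\ref{ThEarly} covers $\kappa=0$, where the behaviour changes at $h^3\asymp kN^2$. Theorem~\ref{ThOpen} treats time-varying limits and infinite horizons. It shows that the rule which signals when $U_n<v(h/n)^2g(n)$, with $v$ a constant of the kernel and $g$ small and nonincreasing, has the asymptotic false alarm probability
\begin{equation}\label{Formula}
 1-\exp\Bigl(-\lambda\int_k^\infty g(t)\,\frac{dt}{t}\Bigr),\qquad
 \lambda=\frac{8\sqrt3\,\pi^3}{45\,\Gamma(1/3)^6}\approx0.02583 .
\end{equation}
One would like to have all of this for every $I(1)$ series. We prove that this is false, and we find the exact power of the logarithm which (\ref{Formula}) requires in a strong approximation.

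Let us comment on related work. Variants of the chart are studied by Steland (2007b, 2008) and Chen, Tian and Wei (2010). Steland (2008) keeps the above restriction and extends the convergence to $D[\kappa,\infty)$, which controls alarms on bounded intervals of rescaled time only. Open-ended procedures for parameters of stable models are due to Chu, Stinchcombe and White (1996) and Horv\'ath et al.\ (2004), and a recent self-normalised approach is that of Kutta and Shao (2026). These concern large values of a statistic, as does the theorem of Darling and Erd\H{o}s (1956), whereas we need small values. For the zeros of integrated Brownian motion we rely on McKean (1963); see also Profeta and Simon (2014). Integral tests for Brownian motion together with its primitives are given by Lachal (1997). Counting a cluster of rare events by its last member, and evaluating the resulting constant by fluctuation theory, are classical ideas (Siegmund, 1985; Aldous, 1989). Other limits to what can be inferred from a functional central limit theorem alone were found by M\"uller (2008). We know of no earlier limit law for the chart in the regimes studied here.

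The paper is organised as follows. Section~\ref{SecPre} fixes the assumptions and notation. The limit theorems are proved in Section~\ref{SecMain}. Section~\ref{SecSharp} contains the counterexamples, and Section~\ref{SecCP} treats a change from $I(1)$ to $I(0)$.

\section{Preliminaries, method, and assumptions}\label{SecPre}

Let $Y_0=0$ and let $B$ denote standard Brownian motion. The series $\{Y_n\}$ is called $I(1)$ if, for some $\sigma>0$,
\begin{equation}\label{FCLT}
 N^{-1/2}Y_{\trunc{Ns}}\Rightarrow\sigma B(s)\quad\text{in }D[0,1].
\end{equation}
For long monitoring periods we assume that, on a suitable probability space, there is a Brownian motion $W$ with
\begin{equation}\label{SA}
 Y_n-\sigma W(n)=O\bigl(n^{1/2}(\log n)^{-\beta}\bigr)\quad\text{a.s.}
\end{equation}
This holds for random walks with centred i.i.d.\ steps $u_n$ satisfying $Eu_1^2\log^{2\beta}(1+|u_1|)<\infty$ (Einmahl, 1987). It holds for every $\beta$ under the usual moment and mixing conditions (Kuelbs and Philipp, 1980). By scale invariance we take $\sigma=1$.

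The kernel $K:[0,\infty)\to[0,\infty)$ is assumed to be continuous almost everywhere and at $0$, with $K(0)>0$. It is bounded by a finite nonincreasing function $\bar K$ with $\int_0^\infty u^{2+\nu}\bar K(u)\,du<\infty$ for some $\nu\in(0,1/2]$. Put $K_h=K(\cdot/h)/h$ and
\[
 m_j=\int_0^\infty u^jK(u)\,du,\qquad v=m_2-m_1^2/m_0>0 .
\]
For the Gaussian kernel $v=1/2-1/\pi$, and for the Epanechnikov kernel $v=19/640$. With $S_i=Y_1+\dots+Y_i$ define
\[
 U_n=\frac{\sum_{i=1}^nS_i^2K_h(n-i)}{n\sum_{i=1}^nY_i^2},\qquad V_n=\frac{n^2}{vh^2}\,U_n ,
\]
and, with $\inf\emptyset=\infty$,
\[
 R=\inf\{n\ge k:U_n<c\},\qquad R_g=\inf\{n\ge k:V_n<g(n)\}.
\]
Steland's stopping time is $\min(R,N)$. In $R_g$ a finite horizon is obtained by putting $g=0$ after time $N$. The letter $C$ denotes positive constants which may change from line to line.

{\em The zeros of integrated Brownian motion.} Write
\[
 I(t)=\int_0^tB,\quad Q(t)=\int_0^tB^2,\quad \calZ=\{t>0:I(t)=0\},\quad \xi(\tau)=\frac{\tau B(\tau)^2}{Q(\tau)} .
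\]
The marks $\xi$ are invariant under Brownian scaling. Given $I(1)=0$ and $B(1)=y$, the path on $[0,1]$ is $B^\circ+y\phi$. Here $\phi(s)=3s^2-2s$, and $B^\circ$ is Brownian motion conditioned on $I(1)=B(1)=0$. In the norm of $L^2[0,1]$ we have $\|\phi\|^2=2/15$ and $E\|B^\circ\|^2=1/15$.

We use two known results. The first is the weighted Rice formula (Aza\"{\i}s and Wschebor, 2009, Theorem 6.4, extended to measurable $\Psi\ge0$ by a monotone class argument):
\begin{equation}\label{Rice}
 E\sum_{\tau\in\calZ}\Psi(\tau,B)=\frac{\sqrt3}{\pi}\int_0^\infty\!\!\int_{\mathbb R}|y|e^{-2y^2}
 E\bigl[\Psi(t,B)\bigm|I(t)=0,\,B(t)=y\sqrt t\,\bigr]\,dy\,\frac{dt}t .
\end{equation}
Thus $\calZ$ is locally finite in $(0,\infty)$. For a given function $g\ge0$, a.s.\ no zero has $\xi(\tau)=g(\tau)$, and
\begin{equation}\label{Mean}
 E\,\#\{\tau\in\calZ:\xi(\tau)<g(\tau)\}=\int_0^\infty F(g(t))\,\frac{dt}t,\qquad F\text{ continuous},\quad F(x)\le Cx .
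\end{equation}
For the last bound note that $F$ is bounded, and that for $x\le1$ the inequality $y^2<x\|B^\circ+y\phi\|^2$ forces $|y|\le2\sqrt x\|B^\circ\|$.

The second result is due to McKean (1963); see also Profeta and Simon (2014, Section 2.2). If $(I,B)$ starts at $(0,1)$, the values of $|B|$ at the successive zeros of $I$ are the products $\Pi_i=\Lambda_1\cdots\Lambda_i$ of i.i.d.\ factors with
\begin{equation}\label{McK}
 E\Lambda_1^s=\frac1{2\cos(\pi(s+1)/3)},\qquad -5/2<\operatorname{Re}s<1/2 .
\end{equation}
In particular $E\log\Lambda_1>0$, so $\Pi_i\to\infty$ a.s.

\section{Asymptotic results for $I(1)$ processes}\label{SecMain}

\subsection{Approximation by the marked zeros}

Fix a time scale $T\ge1$ and put $\delta=h/T$,
\[
 \hB(t)=T^{-1/2}Y_{\lceil Tt\rceil},\qquad \hI(t)=\int_0^t\hB,\qquad \hQ(t)=\int_0^t\hB^2 .
\]
All paths are set to zero for $t\le0$. Let $\mu_h$ put mass $K(j/h)/h$ at $j/h$, $j=0,1,\dots$, and let $\|\cdot\|_h$ be the norm of $L^2(\mu_h(du))$. For $t=n/T$ we have exactly
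\begin{equation}\label{Rep}
 U_n=\frac{\|\hI(t-\delta u)\|_h^2}{t\hQ(t)},\qquad vV_n=\frac{tA(t)^2}{\hQ(t)},\qquad A(t)=\frac{\|\hI(t-\delta u)\|_h}{\delta}.
\end{equation}
The integrals $\int(1+u^{2+\nu})\,d\mu_h$ are bounded for $h\ge1$. As $h\to\infty$, $\mu_h$ tends weakly to $K(u)\,du$, and the first two moments converge. Let $|\mu_h|$ be the mass and $\bar u_h$ the mean of $\mu_h$, and put
\[
 v_h=\int(u-\bar u_h)^2d\mu_h,\qquad v_h'=v_h+|\mu_h|/h^2 .
\]
Both tend to $v$. Fix $h_0\ge1$ such that $v_h\ge v/2$ and $|\mu_h|\ge m_0/2$ for $h\ge h_0$. For these $h$,
\begin{equation}\label{Quad}
 \|z-uy\|_h^2=|\mu_h|(z-\bar u_hy)^2+v_hy^2\ge(y^2+z^2)/C .
\end{equation}

Fix $p\in(3,4)$ and $0<\eta<(p-3)/(2p)$. When (\ref{SA}) is assumed with $\beta>3/2$, we take $p<2\beta$ and also fix $\gamma\in(1/2,\beta/p)$. Given a Brownian path $B$, let $r=\sup_{t\le3}|\hB(t)-B(t)|$, and let $H$ be the H\"older constant of $B$ on $[0,3]$ for the exponent $1/2-\eta$. For $0\le t\le3$ and $u\ge0$,
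\[
 |\hI(t-\delta u)-\hI(t)+\delta uB(t)|\le\delta u\bigl(r+2H(\delta u)^{\nu/2}\bigr),
\]
and hence
\begin{equation}\label{Lin}
 \bigl|A(t)-\|\hI(t)/\delta-uB(t)\|_h\bigr|\le C(r+H\delta^{\nu/2}).
\end{equation}

\begin{lemma}\label{LemBox}
For $0<w\le1$ and $z\ge0$,
\[
 P\bigl(|B(t)|\le w,\ |I(t)|\le w^3,\ Q(t)\ge z\text{ for some }t\in[1/2,3]\bigr)\le Cw^2e^{-z/C}.
\]
\end{lemma}

\begin{proof}
After the first such time, with probability at least $1/C$ we have $|B|\le2w$, and therefore $|I|\le3w^3$, for a period of length $w^2$. So the probability in question is at most
\[
 Cw^{-2}\int_{1/2}^4P\bigl(|B(t)|\le2w,\ |I(t)|\le3w^3,\ Q(t)\ge z\bigr)\,dt .
\]
The density of $(I(t),B(t))$ is bounded. Given these two values, the path is a bounded function plus a centred Gaussian process whose law does not depend on them. Thus $Q(t)$ has an exponential tail, and the integrand is at most $Cw^4e^{-z/C}$.
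\end{proof}

Let $\Omega(w)$ be the event that $H\le w^{-\eta}$, that $Q(1/2)\ge w^\eta$, and that no $t\in[1/2,3]$ has both $|B(t)|\le w$ and $|I(t)|\le w^3$. Since $H$ and $1/Q(1/2)$ have moments of all orders, Lemma~\ref{LemBox} gives
\begin{equation}\label{Good}
 P(\Omega(w)^c)\le Cw^2 .
\end{equation}

\begin{lemma}\label{LemLocal}
Let $\eps\in(0,1)$ and $L,J\ge2$. For all sufficiently small $w$ the following holds on $\Omega(w)\cap\{r\le w^p\}$.
\begin{itemize}
\item[(i)] Suppose $h\ge h_0$ and $\delta^{\nu/2}\le w^4$. For each $n\in[T,eT]$ with $V_n\le L$ there is $\tau\in\calZ$ with $|\log(T\tau/n)|\le\eps$ and $v_h\xi(\tau)\le(1+\eps)vV_n$. For each $\tau\in\calZ\cap[1,e]$ there is $n$ with $|\log(T\tau/n)|\le\eps$ and $vV_n\le(1+\eps)v_h'\xi(\tau)$.
\item[(ii)] Suppose $T\ge w^{-4}$. Then $U_n\ge w^{10}n/h$ for all $n\in[T,eT]$ with $n\le Jh$.
\end{itemize}
\end{lemma}

\begin{proof}
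The $o$-terms refer to $w\to0$ and are uniform. On $[0,3]$ we have $|B|\le2w^{-\eta}$, $|\hI-I|\le3w^p$ and $\hQ-Q=o(w^\eta)$.

(i) Here $1/T\le\delta\le w^{16}$, and the right side of (\ref{Lin}) is $o(w)$. Put $\ell=10w^{p-1}$. On an interval of length $2\ell$, $Q$ varies by $o(w^\eta)$ and $B$ varies by $O(w^{(p-1)/2-p\eta})=o(w)$.

Let $\tau\in\calZ$ lie within $\ell$ of $[1,e]$. Then $y=B(\tau)$ satisfies $|y|>w$. On $[\tau-\ell,\tau+\ell]$ the function $f=\hI-\delta\bar u_hy$ has slope $y(1+o(1))$. For $t=n/T$ in this interval, (\ref{Rep})--(\ref{Lin}) give
\begin{equation}\label{Parabola}
 vV_n=(1+o(1))\,\xi(\tau)\Bigl(v_h+|\mu_h|\frac{f(t)^2}{\delta^2y^2}\Bigr).
\end{equation}
Since $|f(\tau)|\le4w^p$, $f$ vanishes within $\ell/2$ of $\tau$. At the grid point $t=n/T$ nearest to that zero, $|f(t)|\le|y|/T=|y|\delta/h$. This proves the second assertion.

Now let $t=n/T\in[1,e]$ and $V_n\le L$. Then $A(t)\le Cw^{-\eta}$, so (\ref{Quad}) and (\ref{Lin}) give $|\hI(t)|\le C\delta w^{-\eta}\le w^p$. Hence $|I(t)|\le4w^p\le w^3$, which forces $|B(t)|>w$. On $[t-\ell,t+\ell]$ the slope of $I$ therefore exceeds $w/2$ in modulus, and $I$ has a zero $\tau$ there. The first assertion follows from (\ref{Parabola}).

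(ii) Choose $u_0\le1$ with $K\ge K(0)/2$ on $[0,u_0]$, and put $d=u_0/J$ and $t=n/T$. Then $K_h(n-i)\ge K(0)/(2h)$ whenever $i/T\in[(1-d)t,t]$. If $|I|\le w^3$ on this whole interval, the mean value theorem would give a point in it with $|B|\le2w^3/d\le w$, which is excluded. So $|I|>w^3$ somewhere in the interval, and $|\hI|\ge w^3/4$ on a subinterval of length $w^{3+\eta}/4$. This subinterval contains at least $Tw^{3+\eta}/8$ grid points. As $t\hQ(t)\le Cw^{-2\eta}$, we get $U_n\ge(T/h)w^{9+3\eta}/C\ge w^{10}n/h$.
\end{proof}

Write $W_T=T^{-1/2}W(T\,\cdot)$. Under (\ref{SA}) with $\beta>3/2$ and with $B=W_T$, we have a.s.
\begin{equation}\label{Rate}
 r\le(\log T)^{-p\gamma}\quad\text{for all large real }T .
\end{equation}

\begin{lemma}\label{LemGlobal}
Assume (\ref{SA}) with $\beta>3/2$, and let $\calZ$ and $\xi$ refer to $W$. Given $\eps\in(0,1)$ and $L$, there are $k_0$ and $\delta_0>0$ such that for $k\ge k_0$ and $h_0\le h\le\delta_0k$ the following holds with probability at least $1-\eps$. For each $n\ge k$ with $V_n\le L$ there is $\tau\in\calZ$ with
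\[
 |\log(\tau/n)|\le\eps,\qquad v_h\xi(\tau)\le(1+\eps)vV_n ,
\]
and for each $\tau\in\calZ\cap[k,\infty)$ there is $n$ with
\[
 |\log(\tau/n)|\le\eps,\qquad vV_n\le(1+\eps)v_h'\xi(\tau).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{LemLocal}(i) at the scales $T_j=ke^j$, $j\ge0$, with $w_j=(\log T_j)^{-\gamma}+(h/T_j)^{\nu/8}$. By (\ref{Good}) and (\ref{Rate}), its hypotheses hold for all $j$ outside an event of probability at most
\[
 o(1)+C\sum_jw_j^2\le o(1)+C(\log k)^{1-2\gamma}+C\delta_0^{\nu/4},\qquad k\to\infty .\qedhere
\]
\end{proof}

\subsection{Asymptotics for arbitrary bandwidths}

Define
\[
 \calU_\zeta(s)=\frac1{sQ(s)}\times
 \begin{cases}\int_0^sI(t)^2dt,&\zeta=0,\\
 \zeta\int_0^sK(\zeta(s-t))I(t)^2dt,&0<\zeta<\infty,\\
 m_0I(s)^2,&\zeta=\infty.\end{cases}
\]
Put $d_N=h/(K(0)N)$ if $\zeta=0$, and $d_N=1$ otherwise.

\begin{theorem}\label{ThBand}
Assume (\ref{FCLT}). Let $k/N\to\kappa\in(0,1)$, $h\to\infty$, $N/h\to\zeta\in[0,\infty]$, and let $s\in(\kappa,1]$.
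\begin{itemize}
\item[(i)] $d_NU_{\trunc{N\cdot}}\Rightarrow\calU_\zeta$ in $D[\kappa,1]$. If $d_Nc\to a\in[0,\infty)$, with $a>0$ in the case $\zeta=\infty$, then
\[
 P(R\le Ns)\to P\Bigl(\min_{[\kappa,s]}\calU_\zeta<a\Bigr).
\]
\item[(ii)] If $\zeta=\infty$, $c\to0$ and $cN^2/(vh^2)\to b\in[0,\infty]$, then
\[
 P(R\le Ns)\to P\bigl(\xi(\tau)<b\tau^2\text{ for some }\tau\in\calZ\cap[\kappa,s]\bigr).
\]
\end{itemize}
\end{theorem}

\begin{proof}
By the Skorohod representation theorem we may assume that $r\to0$ in probability at the scale $T=N$. If (\ref{SA}) holds we take $B=W_N$. We show that $\{R\le Ns\}$ differs from the stated Brownian event by an event of vanishing probability.

(i) For $\zeta>0$, the functions $u\mapsto I(t-\delta u)^2$, $t\le1$, are bounded and equicontinuous, and $\delta\to1/\zeta$. By (\ref{Rep}) and the weak convergence of $\mu_h$, $U_{\trunc{Nt}}-\calU_\zeta(t)\to0$ in probability, uniformly on $[\kappa/2,1]$. For $\zeta=0$ use instead that $K((n-i)/h)\to K(0)$ uniformly in $i\le n\le N$.

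It remains to see that $\min_{[\kappa,s]}\calU_\zeta$ has no atom at $a$. For $a=0$ and $\zeta<\infty$ this is clear, since $I$ vanishes on no interval. For $a>0$ consider
\[
 \mathcal D(B)=\min_{t\in[\kappa,s]}\,tQ(t)\bigl(\calU_\zeta(t)-a\bigr),
\]
a minimum of quadratic forms in $B$. At $\psi(t)=\sin\omega t$ with $\omega$ large, these forms are negative uniformly in $t$, because $\int_0^t\psi=O(1/\omega)$. Hence $z\mapsto\mathcal D(B+z\psi)$ is strictly concave and has at most two zeros. As $\psi$ belongs to the Cameron--Martin space, $B=B'+Z\psi$ with $Z$ normal and independent of $B'$. Thus $P(\mathcal D(B)=0)=0$.

(ii) Let $b<\infty$. A signal at $n$ means that $V_n<(b+o(1))(n/N)^2$. Cover $[\kappa N/2,N]$ by finitely many blocks $[T,eT]$ with $T\le N$. If $w\to0$ slowly enough, Lemma~\ref{LemLocal}(i) applies to all of them with probability tending to one. Almost surely there are finitely many zeros in $[\kappa/3,3]$, none equals $\kappa$ or $s$, and none has $\xi(\tau)=b\tau^2$. Since $v_h,v_h'\to v$, the claim follows on letting $\eps\to0$. For $b=\infty$, bound the probability below by the case of large finite $b$ and above by (i) with small $a$. Both bounds tend to $P(\calZ\cap[\kappa,s]\ne\emptyset)$.
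\end{proof}

\begin{remark}
Steland's theorem and its corollary are the case $1\le\zeta<\infty$ of (i). In that case the proof uses only that $K$ is bounded and almost everywhere continuous, apart from the limit $a=0$. For $\zeta=\infty$, every level below $P(\calZ\cap[\kappa,1]\neq\emptyset)$ requires a control limit of exact order $(h/N)^2$.
\end{remark}

Passing to subsequences, we note for later use that, for $k/N\to\kappa\in(0,1)$ and $h\to\infty$,
\begin{equation}\label{Null}
 c=o\bigl(\min\{N/h,\ h^2/N^2\}\bigr)\quad\text{implies}\quad P(R\le N)\to0 .
\end{equation}

\subsection{Asymptotics for an early start}

\begin{theorem}\label{ThEarly}
Assume (\ref{SA}) with $\beta>3/2$. Let $k,h\to\infty$, $k/N\to0$, and
\[
 \frac{ch}{K(0)k}\to a\in[0,\infty),\qquad\frac{cN^2}{vh^2}\to b\in[0,\infty).
\]
Then, for $s>1$ and $0<t\le1$,
\begin{align*}
 P(R>ks)&\to P\bigl(\calU_0\ge a\text{ on }[1,s]\bigr),\\
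 P(R>Nt)&\to P\bigl(\calU_0\ge a\text{ on }[1,\infty)\bigr)\,P\bigl(\xi(\tau)\ge b\tau^2\text{ for all }\tau\in\calZ\cap(0,t]\bigr).
\end{align*}
\end{theorem}

\begin{proof}
Split the monitoring period at $Mk$ and $N/M$, where $M$ is large and fixed.

If $a>0$, then $h^3\ge kN^2/C$, so $k/h\to0$. Apply the proof of Theorem~\ref{ThBand}(i) with horizon $Mk$ and $\zeta=0$. Up to vanishing probability, a signal occurs in $[k,Mk]$ if and only if $\min_{[1,M]}\calU_0<a$ for the path $W_k$. For $a=0$ the same is true by (\ref{Null}). Taking $M=s$ gives the first assertion.

If $b>0$, then $h^3\le CkN^2$, so $N/h\to\infty$. Up to vanishing probability, a signal occurs in $[N/M,Nt]$ if and only if $W_N$ has a zero $\tau\in\calZ\cap[1/M,t]$ with $\xi(\tau)<b\tau^2$. For $b=0$ this again follows from (\ref{Null}). Brownian scaling is mixing, so the events for $W_k$ and $W_N$ are asymptotically independent.

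It remains to show that a signal in $[Mk,N/M]$ is unlikely for large $M$. Fix $\eps$, take $\delta_0$ from Lemma~\ref{LemGlobal} with $L=b+1$, and put $J=\max(2,1/\delta_0)$. A signal at $n\in[\max(Jh,Mk),N/M]$ means $V_n<(b+1)(n/N)^2$. Outside an event of probability $\eps$, it yields a zero $\tau\le3N/M$ with $\xi(\tau)<C(\tau/N)^2$. By (\ref{Mean}) such a zero exists with probability at most $C/M^2$.

For $Mk\le n\le Jh$, let $c\le C_1k/h$. Apply Lemma~\ref{LemLocal}(ii) with $T_j=Mke^j$ and $w_j=(\log T_j)^{-\gamma}+(C_1k/T_j)^{1/10}$. It gives $U_n\ge c$ for all these $n$, outside an event of probability $o(1)+CM^{-1/5}$. Now let $M\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{remark}
The ratio $a/b$ is the limit of $vh^3/(K(0)kN^2)$. False alarms therefore occur at times of order $k$ if $h^3\gg kN^2$, and at times of order $N$ if $h^3\ll kN^2$. In the critical case the two kinds compete independently. If $a$ or $b$ is infinite, monotonicity in $c$ gives $P(R\le N)\to1$. Up to subsequences, Theorems~\ref{ThBand} and \ref{ThEarly} thus cover all $k,h\to\infty$ with $\limsup k/N<1$, and all control limits.
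\end{remark}

\subsection{Asymptotics for long and infinite horizons}

Call $\tau\in\calZ$ an {\em exceedance} if $\xi(\tau)<g(\tau)$.

\begin{lemma}\label{LemPoisson}
Uniformly over nonincreasing $g:[1,\infty)\to[0,\infty)$, as $g(1)\to0$,
\[
 P\bigl(\text{no exceedance in }[1,\infty)\bigr)=\exp\Bigl(-\lambda\int_1^\infty g(t)\,\frac{dt}t\Bigr)+o(1),
\]
with $\lambda$ as in (\ref{Formula}).
\end{lemma}

\begin{proof}
{\em Step 1: reduction.} By monotone limits we may assume that $g$ has bounded support. It lies between two step functions whose integrals differ by at most $g(1)$. So let $g=x_j$ on $[e^j,e^{j+1})$, with $x_0\ge x_1\ge\dots$, and let $P_j$ be the probability of no exceedance in $[e^j,\infty)$. We claim that, uniformly,
\begin{equation}\label{Rec}
 P_1-P_0=x_0(\lambda P_1+o(1)),\qquad x_0\to0 .
\end{equation}
By scaling this gives $P_j=(1-\lambda x_j)P_{j+1}+o(1)x_j$, uniformly in $j$. Since $\sum_jx_j\prod_{i<j}(1-\lambda x_i)\le1/\lambda$, iteration yields $P_0=\prod_j(1-\lambda x_j)+o(1)$, and the lemma follows.

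{\em Step 2: the last exceedance.} Take any sequence of such step functions with $x=x_0\to0$. The difference $P_1-P_0$ is the probability that the last exceedance lies in $[1,e)$. By (\ref{Rice}),
\[
 P_1-P_0=\frac{\sqrt3}\pi\int_1^eE\int_{\mathbb R}|y|e^{-2y^2}\,\mathbf 1\{y^2<x\|B^\circ+y\phi\|^2\}\,\varrho\;dy\,\frac{dt}t .
\]
Here $\varrho$ is the conditional probability of no exceedance after $t$, given that the path up to $t$, rescaled to $[0,1]$, is $B^\circ+y\phi$. Substitute $y=z\sqrt x\|B^\circ\|$. The indicator vanishes for $|z|>2$, and it tends to $\mathbf 1\{|z|<1\}$ for $|z|\ne1$.

Fix $t\in(1,e)$, the path $B^\circ$, a value $0<|z|<1$, and $M>e$. By the Markov property and scaling, the zeros after $t$ are $\tau_i=t+ty^2\tilde\tau_i$. The $\tilde\tau_i$ are the zeros for a process started at $(0,1)$, and
\[
 \frac{\xi(\tau_i)}x=z^2\Pi_i^2\cdot\frac{t\tau_i\|B^\circ\|^2}{Q(\tau_i)} .
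\]
The last factor tends to $1$ in probability, uniformly for $\tau_i\le t+\sqrt x$. Its reciprocal is bounded in probability, uniformly for $\tau_i\le M$. Moreover $\sqrt x/y^2\to\infty$ and $\Pi_i\to\infty$. Hence, for almost all $z$, the probability of no exceedance in $(t,t+\sqrt x\,]$ tends to
\[
 \psi(z)=P\bigl(z^2\min_{i\ge1}\Pi_i^2>1\bigr),
\]
and the probability of an exceedance in $(t+\sqrt x,M]$ tends to $0$.

For later times we use the Markov process $X=(B,I,Q)$. The vector $X(1)=(X_1,X_2,X_3)$ has a density. Indeed, given $X_1$, $X_2$ and all but one of the Karhunen--Lo\`eve coefficients of $B^\circ$, $X_3$ is a quadratic polynomial in the remaining coefficient. Given $X(s)=(y_1,y_2,y_3)$, and with $D=M-s$, the law of $X(M)$ is that of
\[
 \bigl(y_1+D^{1/2}X_1,\ \ y_2+y_1D+D^{3/2}X_2,\ \ y_3+y_1^2D+2y_1D^{3/2}X_2+D^2X_3\bigr).
\]
After dividing the coordinates by $M^{1/2}$, $M^{3/2}$ and $M^2$, this affine map of $X(1)$ tends to the identity as $M\to\infty$. So the conditional and unconditional laws of $X(M)$ are at a total variation distance $\eps_M\to0$, uniformly for bounded $s,y_1,y_2,y_3$. We use this with $s=t+\sqrt x$.

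By (\ref{Mean}), the unconditional probability of no exceedance after $M$ is $P_1+O(x\log M)$. Altogether $|\varrho-\psi(z)P_1|\le\eps_M+o(1)$ for every $M$. Dominated convergence and $E\|B^\circ\|^2=1/15$ now give (\ref{Rec}) with
\[
 \lambda=\frac{\sqrt3}{15\pi}\,\theta,\qquad\theta=\int_{-1}^1|z|\psi(z)\,dz=E\bigl(1-\max_{i\ge1}\Pi_i^{-2}\bigr)^+ .
\]

{\em Step 3: the constant.} The sequence $\Sigma_n=-2\log\Pi_n$, $\Sigma_0=0$, is a random walk, and $Ee^{\Sigma_1}=1$ by (\ref{McK}). Put $D_n=E\exp(\max_{0\le i\le n}\Sigma_i)$. Splitting off the first step shows that $E\exp(\max_{1\le i\le n}\Sigma_i)=D_{n-1}$. Therefore
\[
 D_n-D_{n-1}=E\bigl(1-\exp\max_{1\le i\le n}\Sigma_i\bigr)^+\to\theta .
\]
Spitzer's (1956) identity states that $\sum_{n\ge0}D_ns^n=\exp\sum_{n\ge1}s^nE\max(1,e^{\Sigma_n})/n$. We have $E\max(1,e^{\Sigma_n})=2-E\min(1,e^{\Sigma_n})$. Multiplying by $(1-s)^2$ and letting $s\uparrow1$ gives
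\[
 \log\theta=-\sum_{n\ge1}\frac1nE\min(1,e^{\Sigma_n}).
\]
Now $\min(1,e^t)=\pi^{-1}\int e^{(1+iy)t/2}(1+y^2)^{-1}dy$, and $Ee^{(1+iy)\Sigma_1/2}=1/(2\cosh(\pi y/3))$. Thus
\[
 \log\theta=\frac1\pi\int_{\mathbb R}\log\Bigl(1-\frac1{2\cosh(\pi y/3)}\Bigr)\frac{dy}{1+y^2}.
\]
Consider
\[
 \Phi(z)=\frac{\Gamma(\frac12+\frac z6)\,\Gamma(\frac12+\frac z3)}{\sqrt{2\pi}\,\Gamma(\frac12+\frac z2)}\,\bigl(3^{1/2}2^{-1/3}\bigr)^z .
\]
In $\operatorname{Re}z\ge0$ this function is analytic and free of zeros, and it tends to $1$ at infinity by Stirling's formula. On the imaginary axis,
\[
 |\Phi(iy)|^2=\frac{\cosh(\pi y/2)}{2\cosh(\pi y/6)\cosh(\pi y/3)}=1-\frac1{2\cosh(\pi y/3)} .
\]
Poisson's formula for the bounded harmonic function $\log|\Phi|$ gives $\theta=\Phi(1)^2$. By the duplication and reflection formulas this equals $8\pi^4/(3\,\Gamma(1/3)^6)\approx0.7027$, which yields the stated $\lambda$.
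\end{proof}

\begin{theorem}\label{ThOpen}
Assume (\ref{SA}) with $\beta>3/2$, and let $g\ge0$ be nonincreasing.
\begin{itemize}
\item[(i)] Let $h\to\infty$, $h/k\to0$, and $g(t)=g_0(t/k)$ for a fixed $g_0$ with $\int_1^\infty g_0(t)\,dt/t<\infty$. Then
\[
 P(R_g<\infty)\to P\bigl(\xi(\tau)<g_0(\tau)\text{ for some }\tau\in\calZ\cap[1,\infty)\bigr).
\]
\item[(ii)] Let $h\to\infty$ and $h=O(k)$. Let $g$ depend on $k$ in any way such that $g(k)\to0$. Then
\[
 P(R_g<\infty)=1-\exp\Bigl(-\lambda\int_k^\infty g(t)\,\frac{dt}t\Bigr)+o(1).
\]
\item[(iii)] Let $h\ge h_0$ and $g$ be fixed. Then $P(V_n<g(n)\text{ infinitely often})$ equals $0$ if $\int^\infty g(t)\,dt/t<\infty$, and equals $1$ otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
Extend $g$ by $g(k)$ to the left of $k$, and suppose first that $h\to\infty$ and $h/k\to0$. Let $E^\pm$ be the event that some zero $\tau\ge ke^{\mp\eps}$ satisfies
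\[
 \xi(\tau)<(1+2\eps)^{\pm1}g(\tau e^{\mp\eps}).
\]
By Lemma~\ref{LemGlobal}, eventually $P(E^-)-\eps\le P(R_g<\infty)\le P(E^+)+\eps$.

In case (i), the limiting event lies between $E^-$ and $E^+$ after rescaling. By (\ref{Mean}) and dominated convergence, $P(E^+\setminus E^-)\to0$ as $\eps\to0$.

In case (ii), Lemma~\ref{LemPoisson} applies to $E^\pm$. The corresponding integrals equal $(1+2\eps)^{\pm1}\int_k^\infty g(t)\,dt/t+O(g(k))$, and we let $\eps\to0$. If only $h=O(k)$, then (\ref{Null}) shows that a signal in $[k,Jk]$ has vanishing probability for each fixed $J$. The same is then true for some $J=J_k\to\infty$ with $g(k)\log J_k\to0$. Replacing $k$ by $J_kk$ reduces the claim to the case already treated.

In case (iii) we may assume $g(t)\to0$. Otherwise replace $g$ by $\min(g,1/\log t)$. The above bounds hold with a constant in place of $1+2\eps$. By Lemma~\ref{LemPoisson}, as $k\to\infty$, $P(R_g<\infty)$ tends to $0$ if the integral converges and to $1$ if it diverges. This limit is the probability in question.
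\end{proof}

\begin{corollary}
Assume (\ref{SA}) with $\beta>3/2$, $h\to\infty$ and $h=O(k)$. If $N/k\to\infty$, then
\[
 P\Bigl(\lambda\log(N/k)\min_{k\le n\le N}V_n\ge x\Bigr)\to e^{-x},\qquad x>0 .
\]
For $\alpha\in(0,1)$, the open-ended rule with
\[
 g(t)=\frac{-\log(1-\alpha)}\lambda\,\frac{\log k}{(\log t)^2}
\]
satisfies $P(R_g<\infty)\to\alpha$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{ThOpen}(ii). For the first claim take $g=x/(\lambda\log(N/k))$ on $[k,N]$ and $g=0$ afterwards.
\end{proof}

\begin{remark}
Part (iii) with $g=1$ shows that the chart with a constant limit $c>0$ and a fixed bandwidth gives a false alarm almost surely if it is never stopped.
\end{remark}

\section{Sharpness of the assumptions}\label{SecSharp}

We first show that (\ref{FCLT}) alone is not enough when $k/N\to0$.

\begin{example}\rm
Let $K$ be supported in $[0,1]$, and let $Y^0$ be a Gaussian random walk with partial sums $S^0$. Put $T_l=\exp(4^l+J_l)$, where the $J_l$ are uniform on $\{1,\dots,l\}$ and independent of everything else. Let $\chi$ be Lipschitz, equal to $1$ on $[1,2]$ and equal to $0$ outside $[1/2,3]$. Define $Y$ through its partial sums
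\[
 S_n=S_n^0\Bigl(1-\sum_l\chi(n/T_l)\Bigr).
\]
For fixed $M$, the probability that some $T_l$ lies in $[N/M,2N]$ tends to $0$. If none does, then
\[
 \max_{n\le N}|Y_n-Y_n^0|\le C\max_{i\le4N/M}|Y_i^0| .
\]
Hence (\ref{FCLT}) holds. Now take $k=\trunc{\exp(4^l)}$, $N=\trunc{\exp(4^l+l+1)}$ and $h\le k$. Then $U_n=0$ at $n=\trunc{2T_l}\in[k,N]$, so every positive control limit gives a false alarm with probability one. Theorems~\ref{ThEarly} and \ref{ThOpen} both fail for this $I(1)$ series.
\end{example}

The next result shows that parts (ii) and (iii) of Theorem~\ref{ThOpen} hold for all series satisfying (\ref{SA}) if and only if $\beta>3/2$. Note that $\int^\infty dt/(t\log t\log\log t)=\infty$.

\begin{theorem}\label{ThSharp}
There is a series satisfying (\ref{SA}) with $\beta=3/2$ such that, almost surely,
\[
 V_n\ge\frac1{\log n\,\log\log n}\qquad\text{for all large $n$ and all }h\in[h_0,\sqrt n\,].
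\]
\end{theorem}

\begin{proof}
Let $\chi(u)=\cos^2(\pi u/2)\mathbf 1\{|u|\le1\}$ and
\[
 f(t)=t^{3/2}\sum_{j\ge3}a_jj^{-3/2}\chi(\log t-j),\qquad S_n=\int_0^nW+f(n).
\]
For any $a_j\in[0,1]$, the series $Y_n=S_n-S_{n-1}$ satisfies (\ref{SA}) with $\beta=3/2$. We choose the $a_j$, depending on $W$, so as to avoid slow crossings.

At the scale $T=e^j$, with $B=W_T$, put
\[
 \rho=j^{-3/2},\qquad w=j^{-1/2}(\log j)^{-1/8},\qquad f_j(t)=T^{-3/2}f(T\min(t,e)),\quad t\ge1 .
\]
The function $f_j$ depends only on $(a_j,a_{j+1})$, and both its supremum and its Lipschitz constant are at most $C\rho$. If the pair is uniform on $[0,1]^2$, then each $f_j(t)$ has a density bounded by $C/\rho$. Call a pair {\em bad} if
\begin{equation}\label{Bad}
 |B(t)|\le w,\qquad|I(t)+f_j(t)|\le w^3
\end{equation}
for some $t\in[1,e]$. Let $\pi_j$ be the Lebesgue measure of the set of bad pairs.

By the argument of Lemma~\ref{LemBox}, a uniform pair independent of $W$ is bad with probability at most $Cw^2$. The same argument applies to $(I,B)$ started at any time in $[1,e]$ and in any state. After a further time $s$, the probability that $|B|\le2w$ and $|I|\le C\rho$ is at most $C\min(ws^{-1/2},w\rho s^{-2})$. Averaging first over the pair, we see that (\ref{Bad}) occurs later with probability at most
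\[
 Cw^{-2}\,\frac{w^3}\rho\int_0^\infty\min(ws^{-1/2},w\rho s^{-2})\,ds\le C\Bigl(\frac{w^3}\rho\Bigr)^{2/3}=C(\log j)^{-1/4}.
\]
If five independent pairs are all bad, then (\ref{Bad}) occurs for them successively in one of $5!$ orders. The strong Markov property gives
\[
 E\pi_j^5\le Cw^2(\log j)^{-1}=Cj^{-1}(\log j)^{-5/4}.
\]
This is summable, so a.s.\ $\pi_j\le1/9$ for all $j\ge j_0$.

Call a value $a_j$ {\em admissible} if the values $a_{j+1}$ forming a bad pair with it have measure at most $1/3$. For $j\ge j_0$ the inadmissible values have measure at most $1/3$, by Markov's inequality. Put $a_j=0$ for $j<j_0$, and draw $a_{j_0}$ uniformly from the admissible values. Then draw each $a_{j+1}$ uniformly from the admissible values which do not form a bad pair with $a_j$. These have measure at least $1/3$. In this way no pair with $j\ge j_0$ is bad.

Put $\bar w=j^{-1/2}\log j$. By Lemma~\ref{LemBox} and the Borel--Cantelli lemma, a.s.\ for large $j$ and all $t\in[1,e]$,
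\begin{equation}\label{Big}
 |B(t)|\le\bar w\ \text{ and }\ |I(t)|\le\bar w^3\qquad\text{imply}\qquad Q(t)<(\log j)^{1/2}.
\end{equation}
Also a.s.\ $Q(e)=O(\log j)$, $H=O(j)$ and $r=O(\rho)$, while $\delta\le2e^{-j/2}$. At $t=n/T\in[1,e]$, (\ref{Quad}) and (\ref{Lin}) give
\[
 A(t)\ge\bigl(|B(t)|+|I(t)+f_j(t)|/\delta\bigr)/C-O(\rho).
\]
If the premise of (\ref{Big}) fails, then $A(t)\ge\bar w/C$, and $V_n\ge(\log j)/(Cj)$ with a random constant $C$. If it holds, we use that (\ref{Bad}) fails. Then $A(t)\ge w/C$ and $V_n\ge j^{-1}(\log j)^{-3/4}/C$. Since $\log n\ge j$, the theorem follows.
\end{proof}

Finally, no common limit law exists for a fixed bandwidth, even under a very accurate Brownian approximation.

\begin{example}\rm
Fix $h\ge h_0$ and $\varphi\in\{0,1/2\}$, and start from $S_n=\int_0^nW$. Use the proof of Lemma~\ref{LemLocal} with $w=(\log T)^{-\gamma}$, together with the Borel--Cantelli lemma. It shows that every large zero $\tau$ of $\int W$ is more than $\tau^{4/5}$ away from the other zeros. Around each such zero add to $S$ a triangular bump of width $\tau^{3/4}$ and height $O(\sqrt{\tau\log\tau})$, chosen so that
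\[
 S_{\trunc\tau}=(h\bar u_h+\varphi)W(\tau).
\]
Then $Y_n-W(n)=O(\sqrt{\log n})$ a.s. In (\ref{Parabola}), the ratio $f(t)/(\delta y)$ equals $(\varphi+i(1+o(1)))/h$ at $n=\trunc\tau+i$. So the minimum of the last factor over the grid is $v_h+|\mu_h|\varphi^2/h^2+o(1)$. The conclusion of Theorem~\ref{ThBand}(ii) therefore holds with $v_h+|\mu_h|\varphi^2/h^2$ in place of $v$, and this number depends on $\varphi$.
\end{example}

\section{A change-point model}\label{SecCP}

Consider the $I(1)$-to-$I(0)$ model of Steland (2007a),
\[
 Y_i=u_1+\dots+u_i\quad(i<\trunc{N\vartheta}),\qquad Y_i=\varsigma u_i\quad(i\ge\trunc{N\vartheta}),
\]
where $\varsigma>0$ and the partial sums of $\{u_i\}$ satisfy (\ref{FCLT}). One might expect a short memory to speed up detection. Asymptotically the opposite is true.

\begin{theorem}
Let $k,h,c$ and $b$ be as in Theorem~\ref{ThBand}(ii), and let $\kappa<\vartheta<1$. Then $P(\trunc{N\vartheta}\le R\le N)\to0$, and
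\[
 P(R\le N)\to P\bigl(\xi(\tau)<b\tau^2\text{ for some }\tau\in\calZ\cap[\kappa,\vartheta]\bigr).
\]
In particular, the asymptotic power does not exceed the asymptotic size.
\end{theorem}

\begin{proof}
By (\ref{FCLT}), $\max_{i\le N}|u_i|=o_P(\sqrt N)$. At the scale $T=N$, the pair $(\hI,\hQ)$ therefore converges weakly, in the uniform norm, to $(I,Q)$ stopped at $\vartheta$. As in Theorem~\ref{ThBand}(i), the minimum of $U_n$ over $\trunc{N\vartheta}\le n\le N$ converges in law to $m_0I(\vartheta)^2/Q(\vartheta)$, which is a.s.\ positive. Since $c\to0$, the first claim follows. Before the change Theorem~\ref{ThBand}(ii) applies, and its limit is continuous in $s$.
\end{proof}

This agrees with Table 3 of Steland (2007a). For a closely related model with $N=250$ and $h=10$, the rejection rates reported there for changes at $\vartheta=0.5$ and $0.75$ are only $0.031$ and $0.037$.

\section{Conclusions}

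The null distribution of the variance-ratio chart has been determined for all rates of growth of the bandwidth and of the starting time. Boundaries on the scale $(h/n)^2$ allow open-ended monitoring, with a false alarm probability given in closed form. The functional central limit theorem suffices when the start is proportional to the horizon, but not beyond. For the closed formula, the exponent $3/2$ in (\ref{SA}) is the exact threshold.

Some questions remain. For i.i.d.\ increments our condition asks for a logarithmic moment beyond the variance, and we have not decided whether a finite variance is enough in that special case. We do not claim that $3/2$ is the best exponent for Theorem~\ref{ThEarly}. Charts based on regression residuals and the companion chart for detecting a unit root are not treated. Since (\ref{Formula}) is an approximation on a logarithmic time scale, its accuracy in moderate samples should be checked by simulation.

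\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Aldous, D. (1989). {\em Probability Approximations via the Poisson Clumping Heuristic}. Springer.

Aza\"{\i}s, J.-M. and Wschebor, M. (2009). {\em Level Sets and Extrema of Random Processes and Fields}. Wiley.

Breitung, J. (2002). Nonparametric tests for unit roots and cointegration. {\em J. Econometrics} 108, 343--363.

Chen, Z., Tian, Z. and Wei, Y. (2010). Monitoring change in persistence in linear time series. {\em Statist. Probab. Lett.} 80, 1520--1527.

Chu, C.-S. J., Stinchcombe, M. and White, H. (1996). Monitoring structural change. {\em Econometrica} 64, 1045--1065.

Darling, D. A. and Erd\H{o}s, P. (1956). A limit theorem for the maximum of normalized sums of independent random variables. {\em Duke Math. J.} 23, 143--155.

Einmahl, U. (1987). Strong invariance principles for partial sums of independent random vectors. {\em Ann. Probab.} 15, 1419--1440.

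Horv\'ath, L., Hu\v{s}kov\'a, M., Kokoszka, P. and Steinebach, J. (2004). Monitoring changes in linear models. {\em J. Statist. Plann. Inference} 126, 225--251.

Kuelbs, J. and Philipp, W. (1980). Almost sure invariance principles for partial sums of mixing $B$-valued random variables. {\em Ann. Probab.} 8, 1003--1036.

Kutta, T. and Shao, X. (2026). Anytime-valid inference for time series via self-normalization. arXiv:2611.26536.

Kwiatkowski, D., Phillips, P. C. B., Schmidt, P. and Shin, Y. (1992). Testing the null hypothesis of stationarity against the alternative of a unit root. {\em J. Econometrics} 54, 159--178.

Lachal, A. (1997). Local asymptotic classes for the successive primitives of Brownian motion. {\em Ann. Probab.} 25, 1712--1734.

McKean, H. P. (1963). A winding problem for a resonator driven by a white noise. {\em J. Math. Kyoto Univ.} 2, 227--235.

M\"uller, U. K. (2008). The impossibility of consistent discrimination between I(0) and I(1) processes. {\em Econometric Theory} 24, 616--630.

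Profeta, C. and Simon, T. (2014). Windings of the stable Kolmogorov process. arXiv:1407.1597.

Siegmund, D. (1985). {\em Sequential Analysis: Tests and Confidence Intervals}. Springer.

Spitzer, F. (1956). A combinatorial lemma and its application to probability theory. {\em Trans. Amer. Math. Soc.} 82, 323--339.

Steland, A. (2007a). Monitoring procedures to detect unit roots and stationarity. {\em Econometric Theory} 23, 1108--1135. arXiv:1001.1831.

Steland, A. (2007b). Weighted Dickey--Fuller processes for detecting stationarity. {\em J. Statist. Plann. Inference} 137, 4011--4030. arXiv:1001.1833.

Steland, A. (2008). Sequentially updated residuals and detection of stationary errors in polynomial regression models. {\em Sequential Anal.} 27, 304--329. arXiv:1001.1845.

\endgroup
\end{document}
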